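\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.5ex \@plus -1ex \@minus -.2ex}{2ex \@plus.2ex}{\large\bfseries}}
\def\@seccntformat#1{\csname the#1\endcsname.~}
\makeatother

\numberwithin{equation}{section}
\newcommand{\parag}[1]{\par\medskip\noindent\refstepcounter{equation}%
  (\theequation)\ \textit{#1}\ }

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
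\newcommand{\frM}{\mathfrak{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cliff}{\mathrm{Cliff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dirac}{\textup{\mbox{D\hspace{-0.6em}\raisebox{.13ex}{/}\hspace{.07em}}}}
\newcommand{\mfact}{\mathrm{MF}^\tau_G(G;W_\tau)}
\newcommand{\srep}{\mathfrak{SRep}^\tau}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\mi}{\mathrm{i}}

\title{\Large\textbf{The Freed--Teleman equivalence by Taylor expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Freed and Teleman that Dirac families
identify the lowest-weight representations of the loop group of a compact
connected Lie group $G$ with twisted, conjugation-equivariant matrix
factorizations on $G$. The inverse functor is read off from the linear and
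quadratic terms of the equation $D^2=-2W$. The fundamental group of $G$ is
arbitrary.
\end{abstract}

\section{Introduction and background}

Let $G$ be a compact connected Lie group. At each positive level, the
lowest-weight representations of its smooth loop group $LG$ form a semi-simple
category with finitely many simple objects \cite{ps}. Freed, Hopkins and
Teleman \cite{fht1}--\cite{fht3} identified the $K$-group of this category with
a twisted equivariant $K$-group of $G$, by attaching a family of Dirac operators
to each representation. Freed and Teleman \cite{ft} then observed that this
family squares to a super-potential $W$ coming from loop rotation, and showed
that the construction is an equivalence onto the matrix factorizations of $W$.
This note gives a simpler proof of their theorem.

The argument outlined in \cite{ft}, the only one we know of, has four parts.
The potential is computed in a crossed-module model of a $2$-group. Singular
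conjugacy classes are eliminated by Koszul duality and Kostant's cubic Dirac
operator. At regular classes, with $\pi_1G$ taken torsion-free for brevity, the
theory of Morse super-potentials \cite{beh,kn} shows that Thom complexes
generate the category. These generators are then matched with Dirac families by
means of \cite[\S12]{fht3}.

We go in the other direction, from factorizations to representations. Once a
contractible summand is discarded, the differential $D$ vanishes at a chosen
point. The equation $D^2=-2W$ then makes the fibre a Clifford module on which
the Lie algebra of the stabilizer acts trivially. This one observation excludes
the singular classes, locates the support, and produces a lowest-weight space.
A dimension count handles the morphisms. We need neither Koszul duality nor
Kn\"orrer periodicity, and we never have to find generators.

Several of the tools are borrowed. Splitting off contractible summands goes
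back to Eisenbud \cite{eis}, and the link with Clifford modules to Buchweitz,
Eisenbud and Herzog \cite{beh}. The use of the derivatives of $D$ as homotopies
and Clifford generators is standard, and the fact that restriction to a critical
point in $n$ variables gives $2^n$ copies of a morphism complex is found in the
work of Dyckerhoff and Murfet \cite{dm,mur}. The energy and the splitting
attached to a connection come from \cite[\S2]{fht2}. The kernel of the Dirac
family was first computed in \cite{fht2,fht3}; we reprove what we need of that.
The facts which we take as known are recalled in the rest of this section. None
of them concerns matrix factorizations.

\parag{The level.}
Fix $\hat\tau\in H^4(BG;\bZ)$ whose invariant form $\langle\,|\,\rangle$ on
$\frg$ is positive definite, and extend the form to $L\frg$ by averaging over
$S^1=\bR/2\pi\bZ$. Transgression gives a central extension $LG^\tau$ by a circle
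$\bT_c$, on which the loop rotations act. Put $\cG=\bR\ltimes LG^\tau$, where
$\bR$ covers the rotation circle. Its Lie algebra is
$\bR d\oplus L\frg\oplus\bR K$, with $[d,\xi]=\xi'$ and central cocycle
$\langle\xi|\eta'\rangle K$. The form extends to a $\cG$-invariant one, for which
$d$ and $K$ are null, are orthogonal to $L\frg$, and satisfy
$\langle d|K\rangle=-1$ \cite[Ch.~4]{ps}, \cite[\S2]{fht2}. The element $K$ will
always act as $\mi$.

The adjoint action modulo $K$ is the action of $\cG$ on the space $\cA$ of
connections $d+A$. Holonomy identifies $[\cA\!:\!LG]$ with the conjugation stack
$[G\!:\!G]$, and $[\cA\!:\!LG^\tau]$ is the gerbe which defines the twisting
$\tau$. The stabilizer $Z_A\subset LG$ of $A$ is compact, with Lie algebra
$\frz_A=\{\zeta:\zeta'+[A,\zeta]=0\}$. For a small ball $S\subset\frz_A$ about
$0$, the set $A+S$ is a slice for the gauge action.

\parag{The Dirac family.}\label{diracfacts}
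The objects $\SH$ of the super-category $\srep$ are finite sums of irreducible,
graded, unitary lowest-weight representations of $LG^\tau\ltimes\cliff(L\frg)$.
The morphisms are the even and odd intertwiners. Write $R(\xi)$ for the action
of $\xi\in L\frg$, and $\psi(\xi)$ for the self-adjoint Clifford generator, with
$\psi(\xi)^2=\|\xi\|^2$. The energy operator $L_0$ has finite-dimensional
eigenspaces, and is determined up to a constant on each irreducible summand.
Fix a maximal torus $T\subset G$. Brackets of operators are graded.

The Dirac operator $\dirac_0$ has the following properties \cite{land},
\cite[\S3]{fht2}, \cite[\S11]{fht3}. It is skew-adjoint, and is given by a series
of odd monomials in the Fourier modes of $R$ and $\psi$, the same for every
$\SH$. Each monomial has energy and $T$-weight zero, and all but finitely many of
them kill any given vector of finite energy. The family
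$\dirac_A=\dirac_0+\mi\psi(A)$ is $LG^\tau$-equivariant. Finally, with the right
choice of the constants in $L_0$,
\begin{equation}\label{relations}
[\dirac_0,\psi(\xi)]=2R(\xi),\qquad \dirac_0^2=-2L_0 .
\end{equation}
We make that choice, and let $d$ act as $\mi L_0$.

\parag{Lowest weights.}
Let $\fra\subset\frt$ be the open alcove, defined by $0<\alpha(\mu)<1$ for all
positive roots $\alpha$. Every connection is equivalent to a constant one,
$\mu\in\bar\fra$. The algebra $\frz_\mu$ is abelian precisely when $\mu\in\fra$,
and it then equals $\frt$. Call $\mu\in\fra$ a \emph{Verlinde point} if $-\mu$ is
a weight of $T^\tau$, meaning that $K\mapsto\mi$,
$\zeta\mapsto-\mi\langle\mu|\zeta\rangle$ integrates to a character. These points
fall into finitely many gauge orbits, the \emph{Verlinde classes}; choose a set
$\cV$ of representatives. Let $\frM_\mu$ be the super-category of
finite-dimensional graded $Z^\tau_\mu\ltimes\cliff(\frt)$-modules on which
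$T^\tau$ acts with weight $-\mu$.

The \emph{lowering operators} are the $R(\xi)$ and $\psi(\xi)$ for which $\xi$ is
a negative Fourier mode or a constant negative root vector. Let
$\SH_\mu\subset\SH$ consist of the finite-energy vectors of weight $-\mu$ which
they all annihilate.

\begin{theorem}[Lowest-weight classification]\label{lowest}
The functor $\SH\mapsto(\SH_\mu)_{\mu\in\cV}$ is an equivalence from $\srep$ to
$\prod_{\mu\in\cV}\frM_\mu$.
\end{theorem}

\noindent
This is \cite[Theorem~4 and \S10]{fht3}, stated with one weight from each orbit.
For the identity component of $LG$, it is the classical theorem of
\cite[Ch.~9]{ps}, shifted by the weight and level of the spinors. The other
components are accounted for by the subgroup of $LG$ preserving $\fra$: it meets
every component, meets the identity component in $T$, normalizes the span of the
lowering operators, and contains $Z_\mu$ as the stabilizer of $\mu$.

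\section{The main result}

The super-potential is the generator of loop rotation determined by a
connection. Namely, $d+A$ has a unique null lift $w_A$ to the Lie algebra of
$\cG$, and each $\xi\in L\frg$ has a unique lift $\xi_A$ orthogonal to $w_A$:
\[
w_A=d+A+\tfrac12\|A\|^2K,\qquad \xi_A=\xi+\langle A|\xi\rangle K .
\]
By uniqueness, both lifts are $\cG$-equivariant. The stabilizer of $A$ in $\cG$
is $\cG_A=\exp(\bR w_A)\times Z_A^\tau$, and its first factor fixes the slice
$A+S$ pointwise. In a unitary representation of $\cG_A$, write $\mi W_A$ for the
action of $w_A$, and $R_A(\zeta)$ for that of $\zeta_A$. Expanding
$w_{A+\zeta}$ gives
\begin{equation}\label{potential}
W_{A+\zeta}=W_A-\mi R_A(\zeta)+\tfrac12\|\zeta\|^2,\qquad \zeta\in\frz_A .
\end{equation}
On each eigenspace of $W_A$, this is the local super-potential of \cite{ft} plus
a constant. We check the agreement with their $2$-group description in
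\S\ref{twogroup}.

The analytic conventions for curved Fredholm complexes are left to a sequel in
\cite{ft}, so we must fix them here. A \emph{bundle} is a $\cG$-equivariant family
$E$ of graded Hilbert spaces over $\cA$, equipped with unitary
$\cG_A$-equivariant charts $E|_{A+S}\cong S\times E_A$ on small slices through
all points $A$. Each $E_A$ is to be a continuous representation of $\cG_A$. An
element of $\cG$ which moves a point $B$ into $A+S$ also moves a small slice
through $B$ into $A+S$, and the resulting transition function is to be
norm-smooth. A \emph{map} of bundles is an equivariant family of bounded
operators, norm-smooth near the centre of every chart.

\begin{definition}\label{mf}
A \emph{matrix factorization} is a bundle $E$ with an invariant family of odd
closed operators $D_A$ satisfying
\[
D_A^2=-2W_A,
\]
which near the centre of each chart is a smooth family of Fredholm operators
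with constant domain. Given two such, the maps $f:E\to E'$ for which
$\delta f=D'f-(-1)^{|f|}fD$ is again a map form a $\bZ/2$-graded
complex.\footnote{Operator identities are read on the vectors of bounded
$W_A$-spectrum. These are dense, and are preserved by $D_A$ and by all maps.
Maps commute with $W$, whence $\delta^2=0$.} Its cohomology is the space of
morphisms in $\mfact$.
\end{definition}

Let $\SH\in\srep$. The bundle $\cA\times\SH$ has constant transition functions.
By \eqref{relations},
\[
\dirac_A^2=-2L_0+2\mi R(A)-\|A\|^2=-2W_A ;
\]
this holds on each energy level when $A$ is constant, and in general by
equivariance. The family is Fredholm, because $\dirac_0$ has compact resolvent
and $\psi(A)$ is bounded. Intertwiners give closed maps. We thus have a functor,
and the theorem of \cite{ft} reads as follows.

\begin{theorem}[Freed--Teleman]\label{main}
For every compact connected $G$ and positive $\hat\tau$, the functor
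$\SH\mapsto(\dirac_\bullet,\SH)$ is an equivalence of super-categories from
$\srep$ to $\mfact$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The action of $\bR\subset\cG$ is not extra data, since $\exp(sw_A)$ acts on
$E_A$ as $\exp(-\mi sD_A^2/2)$. Conversely, take a twisted equivariant Fredholm
complex on $G$ which is locally a sum of pieces, each curved by a branch of the
potential plus a constant. The same formula extends its $LG^\tau$-action to
$\cG$. Thus $\bR$ only records the branches and the constants.
\item We allow all real constants. Any restriction on them which admits the
Dirac families, such as the integrality after rescaling in \cite[\S2]{ft},
selects a full subcategory containing the image of our functor. The theorem
therefore holds for that subcategory as well.
\item We do not ask $D$ to be skew-adjoint. The Fredholm condition is used only
to split off a finite-rank summand in Lemma~\ref{minimal}. Smoothness, on the
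other hand, is essential: with continuous maps, the endomorphisms of a rank-one
Thom complex would contain the infinite-dimensional space
$C^0(\bR)/xC^0(\bR)$.
\end{enumerate}
\end{remark}

\section{The proof}

\parag{Summary.}
Taking the cohomology of the fibres will define a functor
\[
M:\mfact\longrightarrow\prod\nolimits_{\mu\in\cV}\frM_\mu .
\]
We show that $M$ is fully faithful, and that it takes a Dirac family to the
lowest-weight spaces of its representation. Theorem~\ref{main} is then a formal
consequence.

\parag{The fibre of a factorization.}
Fix a factorization $(E,D)$ and a point $A$. Work in a chart, shrinking $S$ as
needed, and write $D(\zeta)=D_{A+\zeta}$. The operator $D_A$ squares to zero on
$\ker W_A$; call its cohomology $M_A(E)$. This is functorial for closed maps, and
exact maps induce zero. A \emph{contraction} is an odd map $k$ with
$\delta k=1$. If the source or target has one, a morphism complex is acyclic.

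\begin{lemma}\label{minimal}
Over a small slice, $E$ is the equivariant direct sum of a contractible
factorization and of one with underlying bundle $S\times M$. Here $M=M_A(E)$ is
finite-dimensional, and both $W_A$ and $D(0)$ vanish on $M$.
\end{lemma}

\begin{proof}
The space $V=\ker W_A=\ker D_A^2$ is finite-dimensional, as $D_A$ is Fredholm.
Since $\exp(\bR w_A)$ fixes the slice, it commutes with every $D(\zeta)$, so
$D(\zeta)$ preserves $V$ and $V^\perp$. On $V^\perp$, the Fredholm operator
$D(0)$ is injective, and its range is dense because it contains the range of
$W_A$. Hence $D(\zeta)$ is invertible there for small $\zeta$, and
$\frac12D^{-1}$ is a contraction.

On $V$, self-adjointness of $W$ gives $D^2=(D^*)^2$, so $\Delta=DD^*+D^*D$
commutes with $D$ and $D^*$. Let $P(\zeta)$ be the spectral projection of
$\Delta(\zeta)$ for the eigenvalues near zero. It is smooth and equivariant, and
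$D^*\Delta^{-1}$ contracts its kernel. Its image is trivialized by
$P(\zeta)|_M$, where $M=\ker\Delta(0)=\ker D(0)\cap\ker D(0)^*$ is the space of
harmonic representatives for $M_A(E)$.
\end{proof}

From now on we keep only the summand $S\times M$, and forget its metric. Define
the linear map $\gamma:\frz_A\to\mathrm{End}(M)$ by
$D(\zeta)=\mi\gamma(\zeta)+O(\|\zeta\|^2)$. The next lemma is the main point.

\begin{lemma}\label{taylor}
On $M$ we have $R_A(\zeta)=0$ and $\gamma(\zeta)^2=\|\zeta\|^2$. If $M\neq0$, then
$A$ lies in a Verlinde class.
\end{lemma}

\begin{proof}
By \eqref{potential},
\[
D(\zeta)^2=2\mi R_A(\zeta)-\|\zeta\|^2 .
\]
The left side is $-\gamma(\zeta)^2+O(\|\zeta\|^3)$. Comparing linear and
quadratic terms gives the two identities. Now $\gamma$ is $Z_A^\tau$-equivariant,
so for $\xi,\zeta\in\frz_A$,
\[
\gamma([\xi,\zeta])=[R_A(\xi),\gamma(\zeta)]=0 .
\]
If $M\ne0$, squaring gives $\|[\xi,\zeta]\|^2=0$. So $\frz_A$ is abelian, and
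after a gauge transformation $A=\mu\in\fra$. The identity $R_\mu=0$ now says that
$T^\tau$ acts on $M$ with weight $-\mu$.
\end{proof}

Thus $\gamma$ makes $M_\mu(E)$ an object of $\frM_\mu$, for each $\mu\in\cV$. If
$f$ is a closed map, differentiating $D'f=(-1)^{|f|}fD$ at the origin gives
\begin{equation}\label{natural}
\gamma'(\zeta)f(0)=(-1)^{|f|}f(0)\gamma(\zeta).
\end{equation}
So $\gamma$ is natural, and in particular independent of our choices. This
defines the functor $M=(M_\mu)_{\mu\in\cV}$.

\parag{Counting morphisms.}
The next statement reduces to linear algebra at the Verlinde points.

\begin{proposition}\label{faithful}
The functor $M$ is fully faithful.
\end{proposition}

\begin{proof}
The morphism complex from $E$ to $E'$ is the space of sections of a complex of
sheaves on the space of conjugacy classes. Its differential is linear over the
smooth class functions, which admit partitions of unity. Its cohomology is
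therefore the space of sections of the cohomology sheaf. By
Lemmas~\ref{minimal} and~\ref{taylor}, that sheaf is supported on the finitely
many Verlinde classes, so its sections are the direct sum of its stalks there.
The stalk at $\mu\in\cV$ is the cohomology of the $Z_\mu^\tau$-equivariant smooth
germs $(\frt,0)\to\Hom(M,M')$, where $M=M_\mu(E)$ and $M'=M_\mu(E')$. On these
summands, $D^2=D'^2=-\|\zeta\|^2$.

The group $Z_\mu^\tau$ acts on all smooth germs through the finite quotient
$Z_\mu/T$, so taking invariants is exact. We may thus ignore equivariance, and
must show that $f\mapsto f(0)$ identifies the cohomology of all germs with
$\Hom_{\cliff(\frt)}(M,M')$.

Choose orthonormal coordinates $x_1,\dots,x_n$ on $\frt$, and let $C_j$ be the
complex of smooth germs on the subspace $x_{j+1}=\dots=x_n=0$. Then
$C_0=\Hom(M,M')$, with zero differential. By Hadamard's lemma, the sequence
\[
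0\longrightarrow C_j\xrightarrow{\ x_j\ }C_j\longrightarrow C_{j-1}
\longrightarrow0
\]
is exact. Multiplication by $x_j$ is null-homotopic: the operator
$h(f)=(\partial_jD')f$ satisfies
$(\delta h+h\delta)f=\partial_j(D'^2)f=-2x_jf$. The long exact sequence
therefore breaks into
\[
0\longrightarrow H(C_j)\longrightarrow H(C_{j-1})\longrightarrow H(C_j)
\longrightarrow0 ,
\]
where $H$ is the total cohomology. By induction, evaluation at $0$ embeds
$H(C_n)$ in $\Hom(M,M')$ as a subspace of dimension $2^{-n}\dim\Hom(M,M')$.

By \eqref{natural}, this subspace lies in $\Hom_{\cliff(\frt)}(M,M')$, which has
the same dimension. Indeed, writing $\gamma_a,\gamma'_a$ for the orthonormal
Clifford generators, it is the common fixed space of the $n$ commuting
involutions $f\mapsto(-1)^{|f|}\gamma'_af\gamma_a$. Left multiplication by
$\gamma'_a$ anticommutes with the $a$th involution and commutes with the others,
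so all $2^n$ joint eigenspaces have equal dimension.
\end{proof}

\parag{The fibre of a Dirac family.}
It remains to apply $M$ to $(\dirac_\bullet,\SH)$.

\begin{proposition}\label{kernel}
For $\mu\in\cV$ we have $M_\mu(\dirac_\bullet,\SH)=\SH_\mu$ in $\frM_\mu$,
naturally in $\SH$.
\end{proposition}

\begin{proof}
As $\dirac_\mu$ is skew-adjoint, $W_\mu\ge0$ and $\ker W_\mu=\ker\dirac_\mu$.
Hence $M_\mu=\ker\dirac_\mu$. On this space $D(\zeta)=\mi\psi(\zeta)$, so
$\gamma=\psi$. We must show that $\ker\dirac_\mu=\SH_\mu$.

A Fourier mode of energy $m$ and $T$-weight $\alpha$ (a root or zero) shifts the
eigenvalues of $W_\mu$ by $m+\alpha(\mu)$. Since $\mu\in\fra$, the shift is
negative for the lowering operators, zero for $R(\frt)$ and $\psi(\frt)$, and
positive for all other modes. The space $\ker W_\mu$ is finite-dimensional and
$L_0$-invariant, so its vectors have finite energy. The lowering operators kill
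it, because $W_\mu\ge0$, and it has weight $-\mu$ by Lemma~\ref{taylor}. So
$\ker\dirac_\mu\subset\SH_\mu$.

Conversely, $\dirac_\mu$ acts on $\SH_\mu$ as a finite sum of odd monomials of
total shift zero (\S\ref{diracfacts}). Use the commutation relations to move all
lowering operators to the right. The terms containing one then kill $\SH_\mu$.
The other terms, having shift zero, involve only $\psi(\frt)$ and the operators
$R(\frt)$, which are scalars on $\SH_\mu$. So $\dirac_\mu$ acts as an odd element
$c\in\cliff(\frt)$. By \eqref{relations},
$[c,\psi(\zeta)]=2R_\mu(\zeta)=0$ on $\SH_\mu$, for all $\zeta\in\frt$. A
Clifford algebra acts faithfully on every non-zero graded module, and its graded
centre consists of the scalars, which are even. Hence $c$ acts as zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{kernel}, the Dirac functor followed by $M$ is the
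equivalence of Theorem~\ref{lowest}. So $M$ is essentially surjective. By
Proposition~\ref{faithful} it is an equivalence, and therefore so is the Dirac
functor.
\end{proof}

\parag{Comparison with the $2$-group.}\label{twogroup}
We close by checking that our potential is the one defined in \cite{ft}. The
element $\exp(2\pi d)$ is central in $\cG$, so
$\theta_A=\exp(2\pi w_A)\exp(-2\pi d)\in Z_A^\tau$ is equivariant in $A$. It lifts
the tautological automorphism of $[G\!:\!G]$ to the gerbe, and $2\pi\mi W$ is its
logarithm, up to constants. In \cite{ft}, a lift $\theta'$ is obtained instead
from the $2$-group classified by $\hat\tau$. At a constant connection,
$\theta_\mu=\exp(2\pi\mu+\pi\|\mu\|^2K)$, which is the value found there for
$\theta'$. The agreement can also be seen without that computation, as follows.

Over $t\in T$, the gerbe gives a central extension of $T$ by $\bT_c$, containing
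$\theta'(t)$. Locally, choose a continuous family of characters $\chi_t$ of these
extensions, of weight one on $\bT_c$. It is unique up to a character of $T$, so
the Hessian $Q(t)$ of $\log\chi_t(\theta'(t))$ is well defined on $T$. The
$2$-group construction is natural in the group and additive in $\hat\tau$. The
squaring map of $T$ multiplies $\hat\tau$ by $4$, whence $4Q(t^2)=4Q(t)$. Taking
repeated square roots and using continuity at $1$, we find that $Q$ is constant.
The corresponding Hessian for $\theta$ is visibly constant too.

The ratio $\theta'/\theta$ is a class function $G\to\bT_c$. On $\frt$, its
logarithm has constant Hessian and periodic gradient, so it is affine. The ratio
is thus a constant times a Weyl-invariant character of $T$, that is, a constant
times a character of $G$. The constant is among those allowed in the curvature.
The character only reflects the choice of identification of the two gerbes,
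which can be changed by the equivariant line bundle that it defines on $G$. With
the right identification, the two potentials have the same branches up to
constants.

\begin{thebibliography}{FHT3}\small

\bibitem[BEH]{beh} R.-O.~Buchweitz, D.~Eisenbud and J.~Herzog, Cohen--Macaulay
modules on quadrics. In: \emph{Singularities, representation of algebras, and
vector bundles}, Lecture Notes in Math.\ \textbf{1273}, Springer, 1987.

\bibitem[DM]{dm} T.~Dyckerhoff and D.~Murfet, Pushing forward matrix
factorizations. \emph{Duke Math.\ J.} \textbf{162} (2013).

\bibitem[E]{eis} D.~Eisenbud, Homological algebra on a complete intersection,
with an application to group representations. \emph{Trans.\ Amer.\ Math.\ Soc.}
\textbf{260} (1980).

\bibitem[FHT1]{fht1} D.~S.~Freed, M.~J.~Hopkins and C.~Teleman, Loop groups and
twisted $K$-theory I. \emph{J.\ Topology} \textbf{4} (2011).

\bibitem[FHT2]{fht2} D.~S.~Freed, M.~J.~Hopkins and C.~Teleman, Loop groups and
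twisted $K$-theory II. \emph{J.\ Amer.\ Math.\ Soc.} \textbf{26} (2013),
595--644; arXiv:math/0511232.

\bibitem[FHT3]{fht3} D.~S.~Freed, M.~J.~Hopkins and C.~Teleman, Loop groups and
twisted $K$-theory III. \emph{Ann.\ of Math.} \textbf{174} (2011), 947--1007;
arXiv:math/0312155.

\bibitem[FT]{ft} D.~S.~Freed and C.~Teleman, Dirac families for loop groups as
matrix factorizations. \emph{C.\ R.\ Math.\ Acad.\ Sci.\ Paris} \textbf{353}
(2015), 415--419; arXiv:1409.6051.

\bibitem[K]{kn} H.~Kn\"orrer, Cohen--Macaulay modules on hypersurface
singularities I. \emph{Invent.\ Math.} \textbf{88} (1987).

\bibitem[L]{land} G.~Landweber, Multiplets of representations and Kostant's Dirac
operator for equal rank loop groups. \emph{Duke Math.\ J.} \textbf{110} (2001).

\bibitem[M]{mur} D.~Murfet, The cut operation on matrix factorisations.
arXiv:1402.4541.

\bibitem[PS]{ps} A.~Pressley and G.~Segal, \emph{Loop groups}. Oxford University
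Press, 1986.

\end{thebibliography}
\end{document}
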